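\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ten}{\otimes}
\nc{\map}{\longrightarrow}
\nc{\opp}{{\operatorname{opp}}}
\nc{\cop}{{\operatorname{cop}}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\tr}{\operatorname{tr}}
\nc{\ad}{\operatorname{ad}}
\nc{\oppA}{A^{\sharp}}
\nc{\vv}{^{\vee\vee}}
\nc{\sw}[1]{_{(#1)}}
\nc{\eps}{\varepsilon}
\nc{\til}{\widetilde}
\nc{\ov}{\overline}
\nc{\la}{\langle}
\nc{\ra}{\rangle}
\nc{\lact}{\triangleright}
\nc{\ract}{\triangleleft}
\nc{\g}{{\mathfrak g}}
\nc{\n}{{\mathfrak n}}
\nc{\gb}{{\mathfrak b}}
\nc{\Lemma}{{\bf Lemma:}\ }
\nc{\Theorem}{{\bf Theorem:}\ }
\nc{\Def}{{\bf Definition:}\ }
\nc{\Prop}{{\bf Proposition:}\ }
\nc{\Rem}{{\bf Remark:}\ }
\nc{\dok}{\smallskip\noindent{\bf Proof.}\ }
\nc{\ssn}{\subsection{}}
\nc{\sssn}{\subsubsection{}}
\numberwithin{equation}{section}

\title{Bar duality for Hopf algebras and the critical cocycle}
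\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In the semiinfinite cohomology theory of Arkhipov [Ar1], [Ar2] an algebra $A$
comes with a partner $\oppA$, which has to be constructed and recognized before
the theory can be used. The input is a {\em triangular decomposition}. By this
we mean a $\mathbf Z$-grading on $A$ and graded subalgebras
$B=\bigoplus_{n\le0}B_n$ and $N=\bigoplus_{n\ge0}N_n$, with $N_0=k$ and
$\dim N_n<\infty$, such that both multiplication maps $B\ten N\to A$ and
$N\ten B\to A$ are bijective. The relative bar construction attaches to these
data a DG-algebra $D(A,B)$. The central result of [Ar2] (3.4.1, 3.3.3 and 3.4.3
there) consists of three assertions.
\begin{itemize}
\item[(a)] The semiregular modules $A\ten_NN^*$ and $\hom_B(A,B)$ are isomorphic.
\item[(b)] $D(A,B)^\opp$ is the bar dual of an algebra with a triangular
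decomposition $B^\opp\ten N^\opp$.
\item[(c)] This algebra is the one generated by $B^\opp$ and $N^\opp$ in the
endomorphism ring of the semiregular module.
\end{itemize}
For the enveloping algebra of a graded Lie algebra, the partner is obtained by
twisting with the critical 2-cocycle ([Ar2], 4.4.2; see also [V], [So]).

\ssn
These assertions need a hypothesis: in~\ref{counter} we show that (a) and (b)
fail for an algebra of dimension 9. Later authors assume what they need.
Sevostyanov [Se] takes (a), together with a continuity condition, as an axiom.
Bezrukavnikov and Positselski [BP] require the semiregular module to be
injective over $N$, or an entwining map to be invertible. Positselski's general
theory [P] does without the grading, but keeps the injectivity assumption.

To our knowledge $\oppA$ has been identified only in special cases. A central
extension appears for Lie algebras and superalgebras ([V], [Ar2], [So], [Br]),
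including Tate Lie algebras ([P], Appendix D). One has $\oppA\cong A$ in
Frobenius situations ([BP]; see [FMS] for Hopf subalgebras of finite index). It
is remarked in [Ar2], 4.4.3, without details, that the computation carries over
to affine quantum groups, and some semiregular bimodules for these are built
in [Ar3].

\ssn
We construct and identify $\oppA$ for arbitrary Hopf algebras, and we need
neither the grading nor the subalgebra $N$. For any pair of algebras
$B\subset A$ we define $\oppA$ as the algebra of continuous endomorphisms of the
$A$-module $\Hom_B(A,B)$. We let it act on the right, so it is opposite to the
algebra so denoted in [Ar2].

Call a Hopf algebra $A$ and a Hopf subalgebra $B$ a {\em Hecke pair} if $A$ is
faithfully flat over $B$ and the right $B$-module $A/B^+A$ is locally finite.
For a triangular decomposition both conditions hold automatically.

\medskip\noindent
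{\bf Theorem A.} {\em Let $(A,B)$ be a Hecke pair.
\begin{itemize}
\item[(i)] $\oppA$ is the double dual of the $B$-bimodule $A$, and for every left
$B$-augmentation of $A$ one has $D(A,B)^\opp\cong D(A^{\sharp\opp},B^\opp)$.
\item[(ii)] $\oppA$ is canonically an $A$-$A$-bi-Galois object.
\end{itemize}
Part {\rm(i)} also holds for any graded Hopf algebra with a triangular
decomposition in which $B$ is a left or a right coideal subalgebra.}
\medskip

Part (ii) is what becomes of the critical central extension for a general Hopf
algebra. In the setting of [Ar2] it can be made explicit.

\medskip\noindent
{\bf Theorem B.} {\em Let $A$ be a graded Hopf algebra with a triangular
decomposition in which $B$ is a Hopf subalgebra. One can replace $N$ by a
canonical right coideal subalgebra without changing $D(A,B)$. Then {\rm(a)},
{\rm(b)} and {\rm(c)} hold, and $\oppA$ is the space $A$ with the product
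$a*a'=\sigma(a\sw1,a'\sw1)a\sw2a'\sw2$. Here $\sigma$ is the invertible Hopf
2-cocycle
$$
 \sigma(n'b,nb')=\eps(n')\eps(b')\,
 \tr_N\bigl(x\mapsto s^2(n)\ract s(t(x)\lact b)\bigr),
 \qquad n,n'\in N,\ b,b'\in B.
$$}

\noindent
The symbols $\lact$ and $\ract$ denote the actions of $N$ and $B$ on each other,
$s$ is the antipode of $A$, and $t$ is its analogue for $N$
(see~\ref{actions}). The operator under the trace has finite rank.

\ssn
The second section treats associative algebras and contains the counterexample.
Its positive part is an infinite rank version of a known construction, that of
the left and right algebras of a coring (see [BB], [BCKK], and compare [BP]).
Theorem A is proved in the third section and Theorem B in the fourth. We finish
by evaluating $\sigma$ for enveloping algebras, where the critical cocycle
reappears, and for quantum Kac--Moody algebras at an arbitrary value of the
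parameter, where $\oppA\cong A$.

The finiteness condition in Theorem A cannot be dropped (see~\ref{sharp}). We
have not been able to decide whether $\oppA$ is a Galois object when $B$ is only
a coideal subalgebra.

\subsection{Conventions}
The base field $k$ is arbitrary. We write $\Hom_B$ for left and $\Hom_{-B}$ for
right $B$-linear maps. In the graded setting $\hom$ denotes finite sums of
homogeneous maps, and $N^*=\hom_k(N,k)$. All Hopf algebras, including Hopf
subalgebras, have bijective antipode $s$. We use Sweedler's notation, and
$B^+=B\cap\ker\eps$. The structure maps of a graded Hopf algebra have degree
zero.

\section{Relative bar construction and double duals}

\ssn
Let $B$ be an algebra. The dual $X^\vee=\Hom_B(X,B)$ of a $B$-bimodule $X$ is a
bimodule, with $(b\psi b')(x)=\psi(xb)b'$. Call $X$ {\em finite} if it is
finitely generated and projective as a left module. In that case $X^\vee$ is
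finitely generated and projective as a right module, and
$X=\Hom_{-B}(X^\vee,B)$. For finite $X$ and $Y$ there is an isomorphism
\begin{equation}\label{tens}
 Y^\vee\ten_BX^\vee\cong(X\ten_BY)^\vee,\qquad
 (\chi\ten\psi)(x\ten y)=\psi(x\chi(y)).
\end{equation}
Call $X$ {\em twice finite} if $X$ and $X^\vee$ are finite. The value of
$r\in X\vv$ on $\psi\in X^\vee$ is written $\la\psi,r\ra$. By~\eqref{tens},
twice finite bimodules form a monoidal category and $X\mapsto X\vv$ is a
monoidal functor on it. The identification
$X\vv\ten_BY\vv=(X\ten_BY)\vv$ is given by
\begin{equation}\label{tens2}
 \la\chi\ten\psi,r\ten r'\ra=\la\chi\la\psi,r\ra,r'\ra .
\end{equation}

\ssn
Let $B$ be a subalgebra of $A$. The {\em semiregular module} is
$S=\Hom_B(A,B)$, with $(a\psi)(x)=\psi(xa)$. We give it the topology of
pointwise convergence, $B$ being discrete. Let $\oppA$ be the algebra of
continuous $A$-linear endomorphisms of $S$, written on the right. It contains
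$B$, which acts by $(\psi b)(x)=\psi(x)b$. Put $\la\psi,r\ra=(\psi r)(1)$ for
$r\in\oppA$. Then
\begin{equation}\label{symbol}
 (\psi r)(a)=\la a\psi,r\ra .
\end{equation}
Conversely, \eqref{symbol} turns any continuous left $B$-linear map $S\to B$
into an element of $\oppA$. So $\oppA$ is identified with the space of such
maps.

\sssn
\Def The pair $(A,B)$ is {\em admissible} if $A$ is the union of a directed
family of twice finite subbimodules $X\ni1$, each of which is a direct summand
of the left $B$-module $A$.

\sssn\label{double}
\Lemma For an admissible pair, $\oppA$ is the union of the bimodules $X\vv$. If
$X,Y,Z$ are members of the family and $XY\subset Z$, then the product
$X\vv\ten_BY\vv\to Z\vv$ in $\oppA$ is the double dual of the product
$\mu:X\ten_BY\to Z$.

\dok
The restriction maps $S\to X^\vee$ are surjective, and their kernels form a base
of neighbourhoods of zero. This gives the first claim. Let $\psi\in S$ and write
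$\mu^\vee(\psi|_Z)=\sum\chi_i\ten\psi_i$. By~\eqref{tens} this means that
$(y\psi)|_X=\sum\chi_i(y)\psi_i$ for $y\in Y$. For $r\in X\vv$ formula
\eqref{symbol} now gives $(\psi r)|_Y=\sum\chi_i\la\psi_i,r\ra$. Hence for
$r'\in Y\vv$
$$
 \la\psi,rr'\ra=\sum\la\chi_i\la\psi_i,r\ra,r'\ra
 =\la\mu^\vee(\psi|_Z),r\ten r'\ra.\qed
$$

\ssn
A {\em left $B$-augmentation} of $A$ is a left $B$-linear map $\beta:A\to B$
with $\beta(1)=1$ and $\beta(aa')=\beta(a\beta(a'))$. A triangular decomposition
gives the augmentation $A\to A\ten_Nk=B$.

We recall the bar dual from [Ar2], 2.4. Put
$\til D^n=\Hom_B(A^{\ten_Bn},B)$. For $f\in\til D^m$ and $g\in\til D^n$ set
\begin{gather*}
 (f\cdot g)(a_1\ten\ldots\ten a_{m+n})
 =f\bigl(a_1\ten\ldots\ten a_m\,g(a_{m+1}\ten\ldots\ten a_{m+n})\bigr),\\
 dg=\beta\cdot g+\sum_{i=1}^n(-1)^i\,g\circ\mu_i+(-1)^{n+1}g\cdot\beta,
\end{gather*}
where $\mu_i$ multiplies the factors $i$ and $i+1$. Then $D(A,B)$ is the
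DG-subalgebra of cochains that vanish whenever one of the arguments is $1$. In
the graded setting one keeps only finite sums of homogeneous cochains.

\sssn\label{bar}
\Theorem Let $(A,B)$ be admissible and let $\beta$ be a left $B$-augmentation.
Then $\beta^\sharp=\la\beta,-\ra$ is a left $B^\opp$-augmentation of
$A^{\sharp\opp}$, and
$$
 D(A,B)^\opp\cong D(A^{\sharp\opp},B^\opp).
$$
If $A$, $B$, $\beta$ and all $X$ are graded, the same holds for the graded
versions.

\dok
We have $a\beta=\beta(a)\beta$ in $S$, so $\beta r=\beta\,\beta^\sharp(r)$
by~\eqref{symbol}. Thus $\beta^\sharp(rr')=\beta^\sharp(\beta^\sharp(r)r')$.
Also $\beta^\sharp$ is right $B$-linear and $\beta^\sharp(1)=1$.

Put $T^n=\varprojlim_X(X^\vee)^{\ten_Bn}$. Formulas \eqref{tens} and
\eqref{tens2} identify $T^n$ both with $\Hom_B(A^{\ten_Bn},B)$ and with
$\Hom_{-B}((\oppA)^{\ten_Bn},B)$. The latter is the space of $n$-cochains of the
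pair $(A^{\sharp\opp},B^\opp)$. The product $f\cdot g$ becomes $g\ten f$ under
the first identification and $f\ten g$ under the second.

For $f\in T^n$ put $d_0f=f\ten\beta$ and $d_{n+1}f=\beta\ten f$. For
$1\le i\le n$ let $d_i$ apply $\mu^\vee$ to the $i$-th factor from the right.
The first differential is $d=\sum(-1)^id_i$. By Lemma~\ref{double} the second is
$\sum(-1)^id_{n+1-i}=(-1)^{n+1}d$. In both cases a cochain is normalized if and
only if it is killed by applying $\psi\mapsto\psi(1)$ to any one factor. Hence
multiplication by $(-1)^{n(n+1)/2}$ on $T^n$ gives the required isomorphism. All
the identifications respect gradings.\qed

\ssn\label{counter}
Let $A$ be generated by $x_1,x_2$ of degree $1$ and $y_1,y_2$ of degree $-1$,
with relations
$$
 x_ix_j=0,\qquad y_iy_j=0,\qquad x_iy_j=y_ix_j .
$$
Both overlaps $x_ix_jy_l$ and $x_iy_jy_l$ reduce to zero in either order, so
$1$, $y_i$, $x_j$, $y_ix_j$ form a basis. The subalgebras
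$B=k\oplus ky_1\oplus ky_2$ and $N=k\oplus kx_1\oplus kx_2$ give a triangular
decomposition.

\sssn
\Prop For this algebra $A\ten_NN^*$ is not isomorphic to $\hom_B(A,B)$. Moreover
$D(A,B)^\opp$ is not isomorphic to $D(A',B')$ for any triangular decomposition
$A'=B'\ten N'$.

\dok
The bimodule $D^1(A,B)=(A/B)^\vee$ has dimension 6. It has a right basis
$\xi_1,\xi_2$ with $\xi_l(x_i)=\delta_{il}$. From
$(y_j\xi_l)(x_i)=\xi_l(y_ix_j)$ we get $y_j\xi_l=\delta_{jl}(\xi_1y_1+\xi_2y_2)$.
So $y_1D^1+y_2D^1$ has dimension 1, and $D^1$ is not a free left $B$-module.
Since $B$ is local, $\hom_B(A,B)\cong B\oplus D^1$ is not free either, while
$A\ten_NN^*$ is.

The left action of $B$ on $D^1$ is the right multiplication by $D^0$ in
$D(A,B)$, that is, the left multiplication by $D^0$ in $D(A,B)^\opp$. But
$D^1(A',B')=(N'/k)^*\ten B'$ is always free for the left multiplication by
$D^0(A',B')$.\qed

\section{The algebra $\oppA$ for Hopf algebras}

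\ssn
Let $A$ be a Hopf algebra and $B$ a right coideal subalgebra, so that
$\Delta B\subset B\ten A$. Assume that $A$ is faithfully flat as a left and as a
right $B$-module. Consider the quotient coalgebras $Q=A/B^+A$ and $Q'=A/AB^+$,
and write $\ov a$ for the image of $a$ in $Q$. A left (right) {\em Hopf module}
is a left (right) $B$-module with a right $A$-coaction for which the action is
colinear. We use the following result of Takeuchi ([T], Theorem 1) and of
Masuoka and Wigner ([MW], \S2).

\sssn\label{takeuchi}
\Theorem The functor $M\mapsto M/B^+M$ is an equivalence between left Hopf
modules and right $Q$-comodules. The functor $M\mapsto M/MB^+$ is an equivalence
between right Hopf modules and right $Q'$-comodules. All these Hopf modules are
projective over $B$.\qed

\smallskip
In particular a left Hopf module $M$ is finitely generated if
$\dim M/B^+M<\infty$. Indeed, any finite dimensional subcomodule that surjects
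onto $M/B^+M$ generates $M$.

\sssn
\Def $(A,B)$ is a {\em Hecke pair} if in addition $B$ is a Hopf subalgebra and
every element of $Q$ generates a finite dimensional right $B$-submodule.

\smallskip
For group algebras this is the usual notion of a Hecke pair of groups. The pair
$(U(\g),U(\gb))$ is a Hecke pair if $\g/\gb$ is a locally finite $\gb$-module,
for instance if $\gb$ is a compact open subalgebra of a Tate Lie algebra. To see
this, let $V\subset\g$ be finite dimensional with $V+\gb$ stable under $\gb$,
and note that $(k+V)^nB\subset B(k+V)^n$.

Finally, let $A$ be a graded Hopf algebra with a triangular decomposition. Then
$A$ is free over $B$ on both sides and $Q\cong N$ as a graded space. The action
of $B$ on $Q$ does not raise degrees, so it is locally finite.

\ssn
Let $H$ be a Hopf algebra and $B$ a right $H$-comodule algebra. By an
{\em $H$-bimodule} we mean here a $B$-bimodule with a right $H$-coaction for
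which both actions are colinear.

\sssn\label{dual}
\Lemma Let $X$ be a finite $H$-bimodule. There is a unique coaction on $X^\vee$
such that
\begin{equation}\label{ev}
 \psi\sw0(x\sw0)\ten x\sw1\psi\sw1=\psi(x)\sw0\ten\psi(x)\sw1 .
\end{equation}
It makes $X^\vee$ an $H$-bimodule. Transposes of colinear bimodule maps are
colinear, and so is the isomorphism~\eqref{tens}.

\dok
Condition~\eqref{ev} is equivalent to
\begin{equation}\label{coact}
 \psi\sw0(x)\ten\psi\sw1=\psi(x\sw0)\sw0\ten s^{-1}(x\sw1)\,\psi(x\sw0)\sw1 .
\end{equation}
The right side is left $B$-linear in $x$, because
$s^{-1}(b\sw2)b\sw1$ reduces to the counit. So it defines an element of
$\Hom_B(X,B\ten H)=X^\vee\ten H$. The counit axiom is clear. Both iterated
coactions of $\psi$ are elements $\sum\phi\ten u\ten v$ for which
$\sum\phi(x\sw0)\ten x\sw1u\ten x\sw2v$ is the iterated coaction of $\psi(x)$.
This determines them, so they agree.

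The other claims follow from the uniqueness in~\eqref{ev}. Namely, the element
$b\sw0\psi\sw0b'\sw0\ten b\sw1\psi\sw1b'\sw1$ satisfies~\eqref{ev} for
$b\psi b'$. The element $(\psi\sw0\circ g)\ten\psi\sw1$ satisfies it for
$\psi\circ g$ when $g$ is colinear. The element
$(\chi\sw0\ten\psi\sw0)\ten\chi\sw1\psi\sw1$ satisfies it for
$\chi\ten\psi$.\qed

\sssn\label{admissible}
\Prop Suppose that either
\begin{itemize}
\item[(1)] $(A,B)$ is a Hecke pair, or
\item[(2)] $A$ is a graded Hopf algebra with a triangular decomposition and $B$
is a right coideal subalgebra.
\end{itemize}
Then $(A,B)$ is admissible. One can take the family $X=BVB$, where $V$ runs over
the finite dimensional subcoalgebras of $A$ containing $1$ (graded ones in case
(2)).

\dok
These $X$ form a directed family of $A$-bimodules, in the above sense, with
union $A$. By~\ref{takeuchi} the space $X/B^+X$ embeds in $Q$. Its image
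$\ov VB$ is finite dimensional, so $X$ is finite. The Hopf module $A/X$ is
projective, so $X$ is a direct summand.

By Lemma~\ref{dual}, $Y=X^\vee$ is both a left and a right Hopf module, and it
is finitely generated on the right. It remains to prove that $M=Y/B^+Y$ is
finite dimensional. Let $L$ be a finite dimensional $A$-comodule. Colinear maps
$L\to Y$ are the same as maps of left Hopf modules $B\ten L\to Y$, and the same
as maps of right Hopf modules $L\ten B\to Y$. So~\ref{takeuchi} gives
\begin{equation}\label{qf}
 \Hom^Q(L,M)=\Hom^A(L,Y)=\Hom^{Q'}(L,Y/YB^+),
\end{equation}
and this space is finite dimensional. A simple left Hopf module is a quotient of
some $B\ten L$, so every simple $Q$-comodule is a quotient of some $L$. Hence
each simple comodule has finite multiplicity in the socle of $M$.

In case (1) write $Y=WB$, where $W$ is a finite dimensional subcomodule with
coefficient space $V'\subset A$. Since $\Delta B\subset B\ten B$, the
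coefficient coalgebra $Q_1$ of $M$ lies in $\ov{V'}B$ and is finite dimensional.
Therefore the socle of $M$ is finite dimensional, and $M$ embeds in
$\operatorname{soc}(M)\ten Q_1$.

In case (2) the coalgebra $Q$ is connected and graded, so the socle of $M$ is
$\Hom^Q(k,M)$. A graded projection onto the socle gives a graded embedding
$M\to\operatorname{soc}(M)\ten Q$. The target is bounded below and has finite
dimensional components, while $Y$, and with it $M$, is bounded above.\qed

\smallskip
A left coideal subalgebra of $A$ is a right coideal subalgebra of $A^\cop$, and
admissibility does not involve the coproduct. So Proposition~\ref{admissible},
Lemma~\ref{double} and Theorem~\ref{bar} prove Theorem A(i) in all the stated
cases.

\ssn
Recall that a right $A$-comodule algebra $R\ne0$ is a {\em Galois object} if the
map
$$
 \operatorname{can}:R\ten R\map R\ten A,\qquad
 r\ten r'\mapsto rr'\sw0\ten r'\sw1,
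$$
is bijective. The coinvariants of $R$ are then equal to $k$. A bicomodule
algebra is {\em bi-Galois} if it is Galois over $A$ for the right coaction and
over $A^\cop$ for the left one (see [Sch]).

Let $(A,B)$ be a Hecke pair. The bimodules $X=BVB$ are now subcoalgebras. So $B$
and all $X$ are comodules over $H=A^\cop\ten A$, via
$x\mapsto x\sw2\ten(x\sw1\ten x\sw3)$. Applying Lemma~\ref{dual} twice and using
Lemma~\ref{double}, we find that $\oppA$ is an $A$-$A$-bicomodule algebra in
which $B$ carries its usual coactions. By uniqueness in~\eqref{ev}, the two
coactions are the ones that Lemma~\ref{dual} gives for $H=A$ and $H=A^\cop$.

\sssn\label{galois}
\Theorem For a Hecke pair, $\oppA$ is an $A$-$A$-bi-Galois object.

\subsection{Proof of Theorem~\ref{galois}}
The pair $(A^\cop,B^\cop)$ is also a Hecke pair and has the same algebra
$\oppA$. So it is enough to treat the right coaction. The plan is to write the
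canonical map of $A$, reduced modulo $B^+$, as a map of $B$-bimodules, and to
take its double dual.

Let $U\subset Q$ be a finite dimensional $B$-submodule. Make $B_U=B\ten U$ a
bimodule by $b'(b\ten u)b''=b'bb''\sw1\ten ub''\sw2$. We view $\xi\in U^*$ as
the element $b\ten u\mapsto b\,\xi(u)$ of $B_U^\vee$.

\sssn\label{BU}
\Lemma The space $U^*$ is both a right and a left basis of $B_U^\vee$, so $B_U$
is twice finite. Embed $U$ in $B_U\vv$ by $\la b\xi,u\ra=b\,\xi(u)$. Then $U$ is
a left basis of $B_U\vv$, and
\begin{equation}\label{pairU}
 \la\xi b,u\ra=b\sw1\,\xi(u\,s(b\sw2)).
\end{equation}

\dok
Clearly $U^*$ is a right basis. Put $(b\rightharpoonup\xi)(u)=\xi(ub)$. Then
$b\xi=(b\sw2\rightharpoonup\xi)\,b\sw1$. The map
$b\ten\xi\mapsto b\sw1\ten(b\sw2\rightharpoonup\xi)$ is bijective, and inverting
it gives $\xi b=b\sw1\,(s(b\sw2)\rightharpoonup\xi)$. So $U^*$ is a left basis
and \eqref{pairU} holds. The dual basis $U$ is a right basis of $B_U\vv$, and
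\eqref{pairU} says that $b$ times the basis element $u$ is
$(us(b\sw2))\,b\sw1$. The map $b\ten u\mapsto b\sw1\ten us(b\sw2)$ has the
inverse $b\ten u\mapsto b\sw1\ten us^2(b\sw2)$. So $U$ is a left basis as
well.\qed

\smallskip
Thus $X\ten_BB_U=X\ten U$ and $(X\ten_BB_U)\vv=X\vv\ten U$, naturally in $X$ and
$U$. Take for $U$ the image of $X$ in $Q$. Then
$$
 \tau:X\map X\ten_BB_U,\qquad \tau(x)=x\sw1\ten\ov{x\sw2},
$$
is a map of bimodules.

\sssn\label{tau}
\Lemma $\tau\vv(r)=r\sw0\ten\ov{s^2(r\sw1)}$ for $r\in X\vv$.

\dok
Apply $s$ to the second factor in~\eqref{coact} and pass to $Q$. Since
$s(B)\subset B$, we get
\begin{equation}\label{one}
 \psi\sw0(x)\ten\ov{s(\psi\sw1)}=\psi(x\sw1)\ten\ov{x\sw2}.
\end{equation}
Next take~\eqref{coact} for the dual of $X^\vee$, apply $s^2$ and pass to $Q$.
With $c=\la\psi\sw0,r\ra\in B$ this gives
\begin{equation}\label{two}
 \la\psi,r\sw0\ra\ten\ov{s^2(r\sw1)}=c\sw1\ten\ov{s(\psi\sw1)}\,s^2(c\sw2).
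\end{equation}
In particular $r\sw0\ten\ov{s^2(r\sw1)}$ lies in $X\vv\ten U$.

The elements $\xi\ten\psi$, with $\xi\in U^*$ and $\psi\in X^\vee$, span
$(X\ten_BB_U)^\vee$. By~\eqref{one},
$\tau^\vee(\xi\ten\psi)=\psi\sw0\,\xi(\ov{s(\psi\sw1)})$. On the other hand,
\eqref{tens2}, \eqref{pairU} and~\eqref{two} give
\begin{align*}
 \la\xi\ten\psi,\ r\sw0\ten\ov{s^2(r\sw1)}\ra
 &=c\sw1\,\xi\bigl(\ov{s(\psi\sw1)}\,s^2(c\sw3)\,s(c\sw2)\bigr)\\
 &=c\,\xi(\ov{s(\psi\sw1)})=\la\tau^\vee(\xi\ten\psi),r\ra.\qed
\end{align*}

\sssn\label{reduced}
\Lemma The map $\oppA\ten_B\oppA\to\oppA\ten Q$,
$r\ten r'\mapsto rr'\sw0\ten\ov{r'\sw1}$, is bijective.

\dok
The bimodule map $\gamma:A\ten_BA\to A\ten Q$,
$a\ten a'\mapsto aa'\sw1\ten\ov{a'\sw2}$, has the inverse
$a\ten\ov{a'}\mapsto as(a'\sw1)\ten a'\sw2$. Its source and target are the
directed unions of the twice finite bimodules $X\ten_BX$ and $X\ten_BB_U$. These
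are finitely generated, so $\gamma$ and $\gamma^{-1}$ take each member of one
family into a member of the other. Take double duals and pass to the limit. We
obtain a bijection $\oppA\ten_B\oppA\to\oppA\ten Q$.

On $X\ten_BX$ we have $\gamma=(\mu\ten1)(1\ten\tau)$. By Lemmas~\ref{double}
and~\ref{tau}, our bijection is therefore
$r\ten r'\mapsto rr'\sw0\ten\ov{s^2(r'\sw1)}$. It remains to note that $s^2$
induces a bijection of $Q$.\qed

\smallskip
Make $\oppA\ten\oppA$ a left Hopf module, with the action
$b(r\ten r')=rs(b\sw1)\ten b\sw2r'$ and the coaction on the second factor. Make
$\oppA\ten A$ a left Hopf module through its second factor. Then
$\operatorname{can}$ is a morphism of Hopf modules. The quotient of its source
by $B^+$ is $\oppA\ten_B\oppA$, because in this quotient
$$
 r\ten br'=rb\sw1s(b\sw2)\ten b\sw3r'=rb\ten r',
$$
and conversely $B^+(\oppA\ten\oppA)$ maps to zero in $\oppA\ten_B\oppA$. So the
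reduction of $\operatorname{can}$ modulo $B^+$ is the map of
Lemma~\ref{reduced}. By~\ref{takeuchi}, $\operatorname{can}$ is bijective. This
proves Theorem~\ref{galois} and completes the proof of Theorem A.\qed

\sssn\label{sharp}
\Rem Local finiteness of $Q$ is clearly necessary for admissibility. Without it
$\oppA$ may collapse. Let $A$ be the group algebra of a free group of rank two,
and let $B=k[h^{\pm1}]$ for a free generator $h$. Take $r\in\oppA$, and let
$\psi\in S$ be supported on one coset $\la h\ra g$ with $g\notin\la h\ra$. The
cosets $\la h\ra gh^{-m}$ are distinct, so $h^m\psi\to0$. Hence
$h^m\la\psi,r\ra=0$ for large $m$, and $\la\psi,r\ra=0$. Such $\psi$ span a
dense subspace of the annihilator of $B$, and therefore $\oppA=B$.

\section{The critical cocycle of a graded Hopf algebra}

In this section $A$ is a graded Hopf algebra with a triangular decomposition
$B\ten N^\circ$, and $B$ is a Hopf subalgebra. Nothing is assumed about the
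coproduct on $N^\circ$.

\ssn
The kernel of the augmentation $\beta$ is $AA_{>0}$. This is a coideal, since
$\Delta A_{>0}\subset A_{>0}\ten A+A\ten A_{>0}$. So $\beta:A\to B$ is a
coalgebra map. Put
$$
 N=\{a\in A\mid\beta(a\sw1)\ten a\sw2=1\ten a\},\qquad
 \nu(a)=s(\beta(a\sw1))\,a\sw2 .
$$

\sssn
\Lemma $N$ is a right coideal subalgebra with $s^2(N)=N$. The pair $B$, $N$ is a
triangular decomposition of $A$ with the same augmentation $\beta$. If $N^\circ$
is a right coideal subalgebra, then $N=N^\circ$.

\dok
By its definition $N$ is a graded right coideal. It is a subalgebra because
$\beta(aa')=\beta(a\beta(a'))$, and it is stable under $s^{\pm2}$ because these
commute with $\beta$.

The coaction $a\mapsto\beta(a\sw1)\ten a\sw2$ makes $A$ a Hopf module over $B$
in the classical sense. By the fundamental theorem on Hopf modules, the
multiplication $B\ten N\to A$ is bijective, with inverse
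$a\mapsto\beta(a\sw1)\ten\nu(a\sw2)$. Hence $N\cong A/B^+A\cong N^\circ$ as
graded spaces. In particular $N_0=k$, and the augmentation is again the
projection along $AA_{>0}$.

A right coideal contained in $k\oplus A_{>0}$ lies in $N$, since $\beta=\eps$ on
it. Comparing dimensions gives the last claim. Now apply the same construction
to $A^\opp$. It gives a right coideal $N'\subset k\oplus A_{>0}$, with the same
graded dimension as $N$, for which $N'\ten B\to A$ is bijective. Then
$N'\subset N$, and so $N'=N$.\qed

\ssn\label{actions}
The map $\nu$ identifies $Q$ with $N$. For $x\in N$ and $b\in B$ put
$$
 x\lact b=\beta(xb),\qquad x\ract b=\nu(xb),\qquad
 x_{[1]}\ten x_{[2]}=x\sw1\ten\nu(x\sw2).
$$
These are a left action of $N$ on $B$, the right action of $B$ on $Q$, and the
coproduct of $Q$. From $a=\beta(a\sw1)\nu(a\sw2)$ we obtain
\begin{equation}\label{cross}
 xb=(x_{[1]}\lact b\sw1)(x_{[2]}\ract b\sw2).
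\end{equation}
Thus $N$ is an algebra and a connected graded coalgebra, though not always a
bialgebra. Connectedness gives a unique linear map $t:N\to N$ with
$t(x_{[1]})x_{[2]}=\eps(x)=x_{[1]}t(x_{[2]})$. It has degree zero.

Let $X$ be either $A$ or one of the graded subcoalgebras $BVB$, and put
$N_X=N\cap X=\nu(X)$. Then $X=B\ten N_X$, by the fundamental theorem again. The
space $N_X$ is a right coideal of $A$, and it is a subcoalgebra and a
$B$-submodule of $Q$. For $f\in N_X^*$ define $\til f\in\hom_B(X,B)$ by
$\til f(bx)=bf(x)$. These elements form a right basis of
$\hom_B(X,B)=\hom_k(N_X,B)=B\ten N_X^*$.

\sssn\label{basis}
\Lemma The elements $\til f$ also form a left basis of $\hom_B(X,B)$. In
particular the map $A\ten_NN^*\to\hom_B(A,B)$, $a\ten f\mapsto a\til f$, is an
isomorphism of $A$-modules.

\dok
By~\eqref{cross}, $(b\til f)(x)=(x_{[1]}\lact b\sw1)\,f(x_{[2]}\ract b\sw2)$. So
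the map $b\ten f\mapsto b\til f$ equals $\varphi_2\varphi_1$, where the
endomorphisms $\varphi_1$ and $\varphi_2$ of $B\ten N_X^*=\hom_k(N_X,B)$ are
$$
 \varphi_1(b\ten f)=b\sw1\ten f(-\ract b\sw2),\qquad
 (\varphi_2\psi)(x)=x_{[1]}\lact\psi(x_{[2]}).
$$
Both are invertible:
\begin{equation}\label{inverse}
 \varphi_1^{-1}(b\ten f)=b\sw1\ten f(-\ract s(b\sw2)),\qquad
 (\varphi_2^{-1}\psi)(x)=t(x_{[1]})\lact\psi(x_{[2]}).
\end{equation}
For the last claim note that $n\til f=\til{nf}$, where $(nf)(x)=f(xn)$.\qed

\ssn
For $n\in N_X$ with $X=BVB$, define $\iota(n)\in X\vv$ by
$\la b\til f,\iota(n)\ra=bf(n)$. This is compatible with enlarging $X$, so we
get a map $\iota:N\to\oppA$. By Lemma~\ref{basis}, $\iota(N)$ is a right basis
of $\oppA$ over $B$. Hence the map
$$
 \theta:A\map\oppA,\qquad\theta(nb)=\iota(s^2(n))\,b,
$$
is a bijection of degree zero.

\sssn\label{cocycle}
\Theorem

(i) The map $\iota$ is an algebra embedding, and $\iota(n)$ acts on
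$A\ten_NN^*$ through the right action of $n$ on $N^*$. The subalgebras $B$ and
$\iota(N)$ form a triangular decomposition of $\oppA$, and
$\beta^\sharp(\iota(n)b)=\eps(n)b$.

(ii) We have
$\theta(a)\theta(a')=\sigma(a\sw1,a'\sw1)\,\theta(a\sw2a'\sw2)$, where $\sigma$
is a convolution invertible 2-cocycle. It is given by
$\sigma(n'b,nb')=\eps(n')\eps(b')\sigma(b,n)$ and
\begin{equation}\label{trace}
 \sigma(b,n)=\tr_N\bigl(x\mapsto s^2(n)\ract s(t(x)\lact b)\bigr).
\end{equation}

\dok
We begin with (ii). For $n\in N_X$ formula~\eqref{coact} reads
$$
 \til f\sw0(n)\ten\til f\sw1=f(n\sw1)\ten s^{-1}(n\sw2).
$$
So the elements $\til f$ form a subcomodule of $X^\vee$. A second application
of~\eqref{coact} shows that the coaction takes $\iota(n)$ to
$\iota(n\sw1)\ten s^{-2}(n\sw2)$. As $\oppA$ is a comodule algebra, it follows
that $\theta$ is right colinear.

Put $\ell=\eps\theta^{-1}$. Then $\theta^{-1}(r)=\ell(r\sw0)r\sw1$. This gives
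the product formula, with $\sigma(a,a')=\ell(\theta(a)\theta(a'))$, and the
cocycle identity follows from associativity.

Since $\beta=\til\eps$, we have $\beta^\sharp(\iota(n)b)=\eps(n)b$. Thus
$\ell=\eps\beta^\sharp$. The identities
$\beta^\sharp(rb')=\beta^\sharp(r)b'$ and
$\beta^\sharp(rr')=\beta^\sharp(\beta^\sharp(r)r')$ now give
$$
 \sigma(n'b,nb')=\eps(n')\eps(b')\,\sigma(b,n),\qquad
 \sigma(b,n)=\eps\la\beta b,\iota(s^2(n))\ra .
$$
To evaluate the last pairing we expand $\beta b$ in the left basis. On $N$ this
element is the map $x\mapsto\eps(x)b$. Let $\{x_i\}$ be a homogeneous basis of
$N$ and $\{f_i\}$ the dual basis. By~\eqref{inverse},
$$
 \varphi_2^{-1}(\beta b)=\sum_ic_i\ten f_i,\qquad c_i=t(x_i)\lact b .
$$
The sum is finite because $B$ is nonpositively graded. Apply $\varphi_1^{-1}$,
pair with $\iota(s^2(n))$, and take the counit. The result is
$\sum_if_i(s^2(n)\ract s(c_i))$, which is~\eqref{trace}.

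The form $\sigma$ factors through the coalgebra $A\ten Q'$, where
$Q'\cong N$ is connected and graded. It equals $\eps\ten\eps$ on $A\ten Q'_0$.
So the $m$-th convolution power of $\eps\ten\eps-\sigma$ vanishes on
$A\ten Q'_{<m}$, and $\sigma$ is invertible.

Now we prove (i). By~\eqref{symbol}, for $x\in N$ we have
$(\til f\iota(n))(x)=\la\til{xf},\iota(n)\ra=f(nx)$. So $\iota(n)$ acts as
claimed on the dense submodule $\hom_B(A,B)$ of $S$, and $\iota$ is
multiplicative.

It remains to show that the multiplication $B\ten\theta(N)\to\oppA$ is
bijective. It is a morphism of left Hopf modules. Modulo $B^+$ it becomes a
graded map of $Q$-comodules $Q\to M$, where $M=\oppA/B^+\oppA$.
By~\ref{takeuchi} the socle of $M$ is identified with the space of coinvariants
of $\oppA\cong A$, so it is spanned by the class of $1$. Hence $Q\to M$ is
injective, and $M$ has a graded embedding into $Q$. Comparing dimensions in each
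degree, we see that $Q\to M$ is bijective. We conclude by~\ref{takeuchi}.\qed

\smallskip
Lemma~\ref{basis} is assertion (a) of the introduction.
Theorem~\ref{cocycle}(i), together with Theorem~\ref{bar}, gives (b) and (c). So
Theorem B is proved.

\sssn
\Rem Formula~\eqref{cross}, applied to $A$ and to $A^\opp$, gives
$N_mB\subset BN_{\le m}$ and $BN_m\subset N_{\le m}B$. With Lemma~\ref{basis}
for $A^\opp$, this verifies the conditions (vii) and (viii) under which
semiinfinite Tor is defined in [Se].

\sssn
Let $A=U(\g)$, where $\g=\gb\oplus\n$ is a graded Lie algebra, and let
$\pi_\gb$, $\pi_\n$ be the projections. Here $t=s$ and $s^2=1$. For $y\in\n$ and
$b\in\gb$ we have $y\lact b=\pi_\gb[y,b]$ and $y\ract b=\pi_\n[y,b]$. So the
operator in~\eqref{trace}, for $n=y$, takes values in $\n$, and its trace can be
computed on $\n$. We find
$$
 y*b-b*y=[y,b]-\sigma(b,y)
 =[y,b]+\tr_\n(\pi_\n\circ\ad y\circ\pi_\gb\circ\ad b).
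$$
This is the trace through which the critical cocycle enters in [Ar2], 4.4.1.

\subsection{Critical cocycle in the case of quantum Kac--Moody algebras}
Fix an abelian group $G$, elements $K_i,L_i\in G$ and characters $\chi_i$ of
$G$, where $i$ runs over a finite set. Suppose that
$\chi_i(L_j)\chi_j(K_i)=1$, and put $q_i=\chi_i(K_i)$. Let $A$ be a graded Hopf
algebra generated by the grouplike elements $g\in G$ of degree $0$, linearly
independent elements $E_i$ of degree $1$, and elements $F_i$ of degree $-1$,
such that
\begin{gather*}
 gE_ig^{-1}=\chi_i(g)E_i,\qquad gF_ig^{-1}=\chi_i(g)^{-1}F_i,\qquad
 [E_i,F_j]=\delta_{ij}(K_i-L_i),\\
 \Delta E_i=E_i\ten K_i+1\ten E_i,\qquad\Delta F_i=F_i\ten1+L_i\ten F_i .
\end{gather*}
Let $N$ and $U^-$ be the subalgebras generated by the $E_i$ and by the $F_i$.
Assume that $B=U^-\ten kG$ and $N$ form a triangular decomposition, and that the
relations of $N$ are homogeneous in each $E_i$. This covers the quantum groups
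of symmetrizable Kac--Moody algebras, with De Concini--Kac forms at roots of
unity, as well as the doubles of Nichols algebras of diagonal type.

\sssn
\Prop In $\oppA=(A,*)$ the products in $B$ and in $N$, and the action of $G$ on
the $E_i$, are unchanged, while
$$
 E_i*F_j-F_j*E_i=\delta_{ij}(q_i^2K_i-L_i).
$$
If $G$ has a character $\lambda$ with $\lambda(K_i)=q_i^2\lambda(L_i)$ for all
$i$, then the assignment $g\mapsto\lambda(g)g$, $E_i\mapsto\lambda(L_i)E_i$,
$F_i\mapsto F_i$ is an isomorphism $A\cong\oppA$.

\dok
The form $\sigma$ equals $\eps\ten\eps$ on $N\ten A$ and on $A\ten B$, and
$\sigma(g,E_i)=0$ for degree reasons. This gives the first claim and the
equality $E_i*F_j=E_iF_j$. Next,
$$
 s^2(E_i)=q_iE_i,\qquad t(E_l)\lact F_j=-\delta_{lj}(K_j-L_j),\qquad
 E_i\ract g=\chi_i(g)^{-1}E_i .
$$
For $b=F_j$ and $n=E_i$ the operator in~\eqref{trace} vanishes outside $N_1$,
and it takes $E_l$ to $-\delta_{lj}q_i(\chi_i(K_j)-\chi_i(L_j))E_i$. Hence
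$\sigma(F_j,E_i)=\delta_{ij}(1-q_i^2)$, and
$F_j*E_i=F_jE_i+\delta_{ij}(1-q_i^2)K_i$.

The algebra $A$ is generated by $B$ and $N$, subject only to the commutation
relations of $E_i$ with $g$ and $F_j$. The assignment restricts to automorphisms
of $B$ and $N$ and respects these relations. So it defines a homomorphism, which
is bijective by Theorem~\ref{cocycle}(i).\qed

\sssn
\Rem For the standard quantum group with parameter $v$ we have $L_i=K_i^{-1}$
and $q_i=v^{(\alpha_i,\alpha_i)}$, and one can take
$\lambda(K_i)=v^{(2\rho,\alpha_i)}$. In the untwisted affine case, with the
usual normalization $(\rho,\delta)=h^\vee$, the isomorphism multiplies the
central element $K_\delta$ by $v^{2h^\vee}$. This is the shift of the level by
$2h^\vee$ found for affine Lie algebras in [Ar2].

\section*{References}

\noindent
[Ar1] S. Arkhipov. {\it Semiinfinite cohomology of quantum groups.} Preprint
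q-alg/9601026.

\noindent
[Ar2] S. Arkhipov. {\it Semiinfinite cohomology of associative algebras and bar
duality.} Preprint q-alg/9602013.

\noindent
[Ar3] S. Arkhipov. {\it Semiinfinite cohomology of quantum groups II.} Preprint
q-alg/9610020.

\noindent
[BB] W. L. Burt, M. C. R. Butler. {\it Almost split sequences for bocses.} CMS
Conf. Proc. {\bf 11} (1991), 89--121.

\noindent
[BCKK] T. Brzezi\'nski, T. Conde, S. Koenig, J. K\"ulshammer. {\it Comparing
self-dual corings, Frobenius corings and Ringel self-duality.} Preprint
arXiv:2608.03299.

\noindent
[BP] R. Bezrukavnikov, L. Positselski. {\it On semi-infinite cohomology of
finite-dimensional graded algebras.} Compositio Math. {\bf 146} (2010),
480--496.

\noindent
[Br] J. Brundan. {\it Tilting modules for Lie superalgebras.} Preprint
math/0209235.

\noindent
[FMS] D. Fischman, S. Montgomery, H.-J. Schneider. {\it Frobenius extensions of
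subalgebras of Hopf algebras.} Trans. Amer. Math. Soc. {\bf 349} (1997),
4857--4895.

\noindent
[MW] A. Masuoka, D. Wigner. {\it Faithful flatness of Hopf algebras.} J. Algebra
{\bf 170} (1994), 156--164.

\noindent
[P] L. Positselski. {\it Homological algebra of semimodules and
semicontramodules.} Birkh\"auser, Basel (2010); arXiv:0708.3398.

\noindent
[Sch] P. Schauenburg. {\it Hopf bigalois extensions.} Comm. Algebra {\bf 24}
(1996), 3797--3825.

\noindent
[Se] A. Sevostyanov. {\it Semi-infinite cohomology and Hecke algebras.} Adv.
Math. {\bf 159} (2001), 83--141.

\noindent
[So] W. Soergel. {\it Character formulas for tilting modules over Kac--Moody
algebras.} Represent. Theory {\bf 2} (1998), 432--448.

\noindent
[T] M. Takeuchi. {\it Relative Hopf modules --- equivalences and freeness
criteria.} J. Algebra {\bf 60} (1979), 452--471.

\noindent
[V] A. Voronov. {\it Semi-infinite homological algebra.} Invent. Math.
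{\bf 113} (1993), 103--146.

\end{document}
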